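\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\DeclareMathOperator\supp{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\nn}{\mathfrak n}
\newcommand{\gl}{\underline g_{cr}}
\newcommand{\gu}{\overline g^{cr}}

\begin{document}

\title{Infinitely many contours in the Hatano-Nelson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

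\begin{abstract}
The non-real eigenvalues of the Hatano-Nelson model concentrate on closed contours, and Goldsheid and Khoruzhenko asked in 2000 whether the number of contours is always finite. We show that for a generic single-site distribution with finite logarithmic moment, it is infinite for almost every value of the hopping parameter $g$ above the real-complex transition. For such distributions the Lyapunov exponent is continuous but almost nowhere differentiable. In contrast, any absolutely continuous component makes the number finite for almost every $g$. We also obtain infinitely many contours for the strongly coupled Bernoulli model at generic $g$ between the two critical values, and for a continuous quasi-periodic potential at every such $g$.
\end{abstract}

\maketitle

\section{Introduction}

For $g>0$ and a potential $V:\Z\to\R$, the Hatano-Nelson model is the operator
\begin{equation}\label{HN}
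[\mathcal H(g)u]_n=-\ee^{g}u_{n+1}-\ee^{-g}u_{n-1}+V(n)u_n .
\end{equation}
Hatano and Nelson \cite{HN96} introduced it to describe the depinning of flux lines in superconductors. They observed that for random $V$ the eigenvalues on a large ring leave the real axis once $g$ exceeds a critical value, and that they do so along curves.

Goldsheid and Khoruzhenko \cite{GK00} identified these curves. Let $V$ be stationary and ergodic with $\EE\log(2+|V(0)|)<\infty$. Let $\nu=\dd N$ be the density of states measure of the Schr\"odinger operator $H=\mathcal H(0)$, and let $\Sigma(0)=\supp\nu$. The Lyapunov exponent of $H$ is given by the Thouless formula
\begin{equation}\label{thouless}
L(z)=\int_\R\log|z-x|\,\dd\nu(x).
\end{equation}
By \cite[Theorem 2.2]{GK00}, the eigenvalue distribution of \eqref{HN} with periodic boundary conditions converges almost surely. The non-real part of the limit lives on $\mathcal E_0=\{z:L(z)=g\}$, with positive density with respect to arc length. The real-complex transition is governed by the two critical values
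\[
\gl=\inf\{L(E):E\in\R\},\qquad \gu=\sup\{L(E):E\in\Sigma(0)\}.
\]
Finer results on individual eigenvalues can be found in \cite{GK03,GS18}.

In all the situations considered below, $L$ is continuous. Each component of $\{E\in\R:L(E)<g\}$ is then spanned by two conjugate arcs of $\mathcal E_0$, which form a closed \emph{contour}. We denote the number of contours by
\[
\nn(g)=\#\big\{\text{components of }\{E\in\R:L(E)<g\}\big\}.
\]
Every contour attracts a positive fraction of the eigenvalues. Discussing i.i.d.\ coefficients with finite logarithmic moments, Goldsheid and Khoruzhenko \cite[Section 2]{GK00} noted that any finite number of contours can occur, and raised the following question.

\medskip
\emph{Is the number of contours finite for an arbitrary distribution?}
\medskip

Wang, Wang, You and Zhou \cite{WWYZ} gave a partial answer in the strictly ergodic setting: if $L$ is continuous, then $\nn(g)<\infty$ for $g>\gu$. To our knowledge the question has remained open, in both settings, in the range $\gl<g<\gu$ where real and complex eigenvalues coexist. We answer it in the negative in both settings.

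\subsection{The Hatano-Nelson model with random potentials}

Let $V(n)$ be i.i.d.\ with distribution $\mu$. For $a\geqslant1$, let $\mathcal P_a$ be the space of probability measures on $\R$ such that
\[
\int\log^a(2+|v|)\,\dd\mu(v)<\infty .
\]
We say that $\mu_j\to\mu$ in $\mathcal P_a$ if $\int\varphi\,\dd\mu_j\to\int\varphi\,\dd\mu$ for every continuous function $\varphi(v)=O(\log^a(2+|v|))$. This makes $\mathcal P_a$ a Polish space, and $\mathcal P_1$ is exactly the class of single-site distributions allowed in \cite{GK00}. Our main result says that finiteness fails for the typical distribution and the typical $g$.

\begin{theorem}\label{main}
Let $1\leqslant a<3/2$. There is a dense $G_\delta$ set of $\mu\in\mathcal P_a$ for which the following hold:
\begin{enumerate}
\item $\nn(g)=\infty$ for Lebesgue almost every $g>\gl$, and also for a residual set of $g>\gl$.
\item $L$ is continuous on $\R$, but is not differentiable at Lebesgue almost every $E\in\R$.
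\end{enumerate}
\end{theorem}

Since $\nn(g)=0$ for $g\leqslant\gl$, for these distributions and almost every $g$ there are either no contours or infinitely many.

\begin{remark}
In \cite{GK00}, contours which touch are counted as one. This makes no difference here: whenever we prove $\nn(g)=\infty$, we find infinitely many contours separated by points where $L>g$. For almost every $g$ in Theorem \ref{main}, they accumulate at a finite real point.
\end{remark}

The distributions in Theorem \ref{main} are necessarily singular. Indeed, the opposite conclusion holds as soon as $\mu$ has an absolutely continuous component, however small or irregular.

\begin{theorem}\label{ac}
Suppose that $\mu\in\mathcal P_1$ is not singular with respect to Lebesgue measure. Then $\int_0^G\nn(g)\,\dd g<\infty$ for every $G<\infty$. In particular, $\nn(g)<\infty$ for almost every $g$.
\end{theorem}

The proof of Theorem \ref{main} uses large values of the potential. However, the answer to the question is negative for bounded potentials too.

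\begin{theorem}\label{entropy}
Let $\mu$ be compactly supported, purely atomic and not a Dirac mass, with finite entropy $h=-\sum_v\mu(\{v\})\log\mu(\{v\})$. Put $\mathcal G=L(\Sigma(0))\cap(h,\infty)$. Then $\mathcal G$ is a finite, possibly empty, union of non-degenerate intervals, and
\begin{enumerate}
\item $\nn(g)=\infty$ for a residual set of $g\in\mathcal G$;
\item $\int_J\nn(g)\,\dd g=\infty$ for every open interval $J$ which meets $\mathcal G$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{bernoulli}
Let $\mu=\frac12(\delta_{-\lambda}+\delta_\lambda)$. If $\lambda>25/8$, then $\nn(g)=\infty$ for uncountably many $g$. If $\lambda$ is large enough, then $\gl<\gu$ and $\nn(g)=\infty$ for a residual set of $g\in(\gl,\gu)$.
\end{corollary}

Let us compare these results with earlier work on the irregularity of $L$ and $N$. Upper bounds on their H\"older exponent go back to an argument of Halperin, see \cite{ST,BD}. The singularity of $\nu$ for the strongly coupled Bernoulli model is due to Carmona, Klein and Martinelli \cite{CKM} and to Martinelli and Micheli \cite{MM}, and Theorem \ref{entropy} rests on their counting idea. The work closest to Theorem \ref{main} is that of Duarte and Graxinha \cite{DG}. They use a fixed finite word enclosed between two very large values of the potential to rule out given moduli of continuity. We use the same kind of barriers.

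Irregularity at selected energies says nothing about almost every $g$. For Theorem \ref{main} we must show that the eigenvalues of exponentially many enclosed words come close to almost every energy, at a scale within a polynomial factor of their mean spacing. We achieve this by choosing the atoms of $\mu$ at random, although there are only polynomially many of them (Lemma \ref{cover}). We must then pass from almost every energy to almost every level, although $L$ has infinite variation on every interval. This is possible because the running maximum of $L$ is nevertheless absolutely continuous (Proposition \ref{runmax}).

\begin{remark}
We do not determine whether the exponent $3/2$ is optimal, or whether the residual set in Theorem \ref{entropy} has positive Lebesgue measure.
\end{remark}

\subsection{The Hatano-Nelson model with strictly ergodic potentials}

Now let $V(n)=v(x+n\alpha)$, where $\alpha$ is irrational and $v\in C^0(\T,\R)$. By \cite[Theorem 1.1]{WWYZ}, the spectrum of $\mathcal H(g)$ on $\ell^2(\Z)$ is $\mathcal E_0\cup\{E\in\Sigma(0):L(E)>g\}$. So the contours are now part of the spectrum of the infinite-volume operator. In this setting finiteness can fail with no exceptional $g$ at all.

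\begin{theorem}\label{qp}
There exist $\alpha\in\R\backslash\Q$ and $v\in C^0(\T,\R)$ such that $\Sigma(0)$ is an interval, $L$ is continuous, $0<\gl<\gu$, and
\[
\nn(g)=\infty\quad\text{for every } g\in(\gl,\gu).
\]
\end{theorem}

Thus the threshold $\gu$ in the finiteness result \cite[Corollary 1.1]{WWYZ} cannot be lowered.

\section{Preliminary}

We write $|A|$ for the Lebesgue measure of $A\subseteq\R$, and $\HH$ for the upper half-plane.

\subsection{Random Schr\"odinger operators}

Let $\sigma_j$ be the spectral measure of $H$ at the vector $\delta_j$. We write $L_\mu$ when the distribution needs to be displayed.

\begin{proposition}\label{facts}
Let $\mu\in\mathcal P_1$ not be a Dirac mass.
\begin{enumerate}
\item {\rm(\cite{CL,PF})} The measure $\nu=\EE\sigma_0$ has no atoms, has a finite logarithmic moment, and has support $\supp\mu+[-2,2]$. Almost surely it is the weak limit of the normalized eigenvalue counting measures of $H|_{[1,M]}$.
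\item {\rm(\cite[Theorem B]{FK})} If $\mu_j\to\mu$ in $\mathcal P_1$ and $E_j\to E$ in $\R$, then $L_{\mu_j}(E_j)\to L_\mu(E)$.
\item {\rm(\cite[Theorems 1.1 and 1.2]{BDF})} If $\supp\mu$ is compact, then almost surely $H$ has pure point spectrum, and every eigenfunction $\psi$ with eigenvalue $E$ satisfies $\limsup_{|k|\to\infty}|k|^{-1}\log|\psi_k|\leqslant-L(E)$.
\end{enumerate}
\end{proposition}

We also recall spectral averaging and Minami's estimate.

\begin{lemma}[\cite{AW,Min}]\label{wegner}
Let $f$ be a bounded probability density and $I$ an interval.
\begin{enumerate}
\item If $V(j)$ has density $f$ and the other values of $V$ are fixed, then $\EE\sigma_j(I)\leqslant\|f\|_\infty|I|$. This holds on $\Z$ and on finite intervals.
\item If $V(1),\dots,V(\ell)$ are independent with density $f$, then the number $Z$ of eigenvalues of $H|_{[1,\ell]}$ in $I$ satisfies $\EE[Z(Z-1)]\leqslant(\pi\|f\|_\infty\ell|I|)^2$.
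\end{enumerate}
\end{lemma}

\subsection{Logarithmic potentials}

Suppose that $L$ is continuous on $\R$, and define
\[
W(z)=\int\log(z-x)\,\dd\nu(x),\qquad z\in\HH .
\]
Since $L(E+\ii\eta)$ decreases to $L(E)$ as $\eta\downarrow0$, Dini's theorem shows that $L$ is continuous on $\overline\HH$. As $\nu$ has no atoms, $W$ extends continuously to $\overline\HH$, with
\begin{equation}\label{boundary}
W(E)=L(E)+\ii\pi(1-N(E)),\qquad E\in\R .
\end{equation}
Let $W^*(E)=\sup\{|W'(z)|:z\in\HH,\ |\mathrm{Re}\,z-E|\leqslant\mathrm{Im}\,z\}$. The function $W'$ is the Cauchy integral of a probability measure. So the weak type estimate for non-tangential maximal functions \cite[Chapters I and III]{Gar} gives
\begin{equation}\label{weak}
|\{E:W^*(E)>t\}|\leqslant C_0/t,
\end{equation}
where $C_0$ is an absolute constant.

\begin{lemma}\label{dip}
Let $E<E'\leqslant E+r$ and $0<\tau<r$. Then
\[
L(E')\leqslant L(E)+2rW^*(E)-\nu([E'-\tau,E'+\tau])\log(r/\tau).
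\]
\end{lemma}

\begin{proof}
Integrating $W'$ along the segment from $E$ to $E'+\ii r$ gives $L(E'+\ii r)\leqslant L(E)+2rW^*(E)$. On the other hand, by \eqref{thouless},
\[
L(E'+\ii r)-L(E')=\frac12\int\log\Big(1+\frac{r^2}{(x-E')^2}\Big)\dd\nu(x)\geqslant\nu([E'-\tau,E'+\tau])\log\frac r\tau.\qedhere
\]
\end{proof}

\begin{lemma}\label{BV}
If $L$ has bounded variation on an open interval $I$, then $\nu$ is absolutely continuous on $I$.
\end{lemma}

\begin{proof}
By \eqref{weak} we can choose $E_0<E_1$ in $I$, arbitrarily close to its end points, at which $W^*$ is finite. Then $W$ has bounded variation on the boundary of the square in $\overline\HH$ with base $[E_0,E_1]$. By the theorem of F. and M. Riesz \cite[Chapter 3]{Dur}, a function in the disc algebra whose boundary values have bounded variation is absolutely continuous on the circle. Apply this to the composition of $W$ with a Riemann map of the square. The Riemann map extends conformally across the open base, so $W$ is locally absolutely continuous on $(E_0,E_1)$. Now use \eqref{boundary}.
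\end{proof}

\subsection{Level sets}

Let $L:\R\to\R$ be continuous. Denote by $U_m=U_m(L)$ the set of $g$ for which there are points $E_1<\dots<E_{2m}$ with $L(E_j)<g$ for odd $j$ and $L(E_j)>g$ for even $j$. This set is open, and $\nn(g)\geqslant m$ for $g\in U_m$. The following facts are classical, see \cite{Garg} and \cite{Ban} respectively.

\begin{lemma}\label{levels}
Let $I$ be a non-degenerate compact interval.
\begin{enumerate}
\item If $L$ is monotone on no subinterval of $I$, then $L(I)$ meets every $U_m$.
\item The total variation of $L$ on $I$ equals $\int\#\{E\in I:L(E)=g\}\,\dd g$, and is at most $2\int_{L(I)}\nn(g)\,\dd g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $E_1<E_2$ in $I$ with $L(E_1)<L(E_2)$. This settles $m=1$. Suppose that $E_1,\dots,E_{2m}\in I$ work for all $g$ in an open interval $G$. Some subinterval of $(E_1,E_2)$ is mapped into $G$, and it contains points $E'<E''$ with $L(E')>L(E'')$. Insert these two points and replace $G$ by $(L(E''),L(E'))$.

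(2) The identity is Banach's indicatrix theorem. Only countably many $g$ are local minimum values of $L$. For any other $g$ with $\nn(g)<\infty$, each solution of $L(E)=g$ is an end point of a component of $\{L<g\}$.
\end{proof}

\section{Generic single-site distributions}

In this section we prove Theorem \ref{main}. We first explain where the exponent $3/2$ comes from. Suppose that the potential takes a huge value $B$ with a small probability $q$, where $\log B$ is slightly larger than $n$. A fraction of about $(qn)^2$ of the states is trapped between two such barriers at distance about $n$. If the other values of the potential form a finite set, these states produce near-atoms of $\nu$. By Lemma \ref{dip}, a near-atom of mass $p$ lowers $L$ by about $pn$, and this beats the ambient slope up to distance about $pn$. These distances add up to $q^2n^3$, while the cost in $\mathcal P_a$ is about $qn^a$. The former can be large and the latter small precisely when $a<3/2$.

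Theorem \ref{main} follows from two propositions.

\begin{proposition}\label{dini}
Let $1\leqslant a<3/2$. For a dense $G_\delta$ set of $\mu\in\mathcal P_a$ we have $\supp\nu=\R$ and
\begin{equation}\label{minusinf}
\liminf_{t\downarrow0}\frac{L(E+t)-L(E)}{t}=-\infty\quad\text{for almost every }E\in\R .
\end{equation}
\end{proposition}

\begin{proposition}\label{runmax}
Suppose that $L$ is continuous and $\supp\nu=\R$. For every $E_0\in\R$, the function $M(E)=\max_{[E_0,E]}L$ is locally absolutely continuous on $[E_0,\infty)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu$ be as in Proposition \ref{dini}. Part (2) follows from \eqref{minusinf} and Proposition \ref{facts}(2). In particular, $L$ is monotone on no interval. By \eqref{thouless} and Fatou's lemma, $\int_E^{E+1}L\to\infty$ as $E\to+\infty$, so $L$ takes every value $g>\gl$. Lemma \ref{levels}(1) shows that each $U_m$ is dense in $(\gl,\infty)$. Hence $\nn(g)=\infty$ on a residual subset of this interval.

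Fix $E_0$, and let $Z_0\subseteq[E_0,\infty)$ be the null set on which \eqref{minusinf} fails. By Proposition \ref{runmax}, $M(Z_0)$ is a null set. Let $g>L(E_0)$ belong neither to $M(Z_0)$ nor to the countable set of values which $M$ takes on its intervals of constancy. Since $M$ is unbounded, there is exactly one $E$ with $M(E)=g$, and $L(E)=g$. We have $M>g$ to the right of $E$, so every interval $(E,E+\varepsilon)$ contains a point where $L>g$. Since $E\notin Z_0$, it also contains a point where $L<g$. Therefore $g\in U_m$ for all $m$, and infinitely many contours accumulate at $E$. Letting $E_0$ run through a sequence with $L(E_0)\to\gl$ completes the proof.
\end{proof}

\subsection{Eigenvalues of words over a random alphabet}

Fix a bounded, compactly supported probability density $f$ and a number $0<\gamma<2$. For large $n$, put
\begin{equation}\label{param}
K=n^{45},\qquad r_\ell=n^{-\gamma}K^{-\ell}.
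\end{equation}
Let $\xi_1,\dots,\xi_K$ be independent random variables with density $f$, which we call letters. A \emph{word} of length $|w|=\ell$ is a sequence $w=(i_1,\dots,i_\ell)$ of distinct elements of $\{1,\dots,K\}$. Let $H_w$ be the $\ell\times\ell$ tridiagonal matrix with diagonal $\xi_{i_1},\dots,\xi_{i_\ell}$ and off-diagonal entries $-1$. Let $\mathcal W$ be the set of words with $n<|w|\leqslant2n$.

\begin{lemma}\label{cover}
Suppose that $f\geqslant c_0>0$ on $[E-4,E+4]$. Then, with probability tending to $1$ as $n\to\infty$, there is $w\in\mathcal W$ such that $H_w$ has an eigenvalue in $(E,E+r_{|w|}]$.
\end{lemma}

The proof is a second moment argument. After translating $f$, we may assume that $E=0$. Let $A_w$ be the event that $H_w$ has an eigenvalue in $(0,r_{|w|}]$. In this subsection $n$ is large, and the positive constants $c,C$ depend only on $f$ and may change from line to line. As the letters are bounded, a transfer matrix over $k$ sites at an energy in $[0,1]$ has norm at most $C^k$.

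\begin{lemma}\label{first}
If $w\in\mathcal W$ has length $\ell$, then $c\ell r_\ell\leqslant\PP(A_w)\leqslant C\ell r_\ell$.
\end{lemma}

\begin{proof}
Write $r=r_\ell$, let $x_1,\dots,x_\ell$ be the diagonal of $H_w$, and let $Z$ be the number of its eigenvalues in $(0,r]$. The upper bound follows from Lemma \ref{wegner}(1).

Let $H^{(k)}$ be obtained from $H_w$ by subtracting $r$ from $x_1,\dots,x_k$, and let $Z_k$ be the number of its negative eigenvalues. Almost surely all principal submatrices of these matrices are invertible, and $Z=\sum_{k=1}^\ell(Z_k-Z_{k-1})$. Taking the Schur complement at the site $k$, we see that $Z_k-Z_{k-1}$ is the indicator of the event
\begin{equation}\label{schur}
0<x_k-m_--m_+<r.
\end{equation}
Here $m_\pm$ is the diagonal entry at $k\pm1$ of the inverse of the block of $H^{(k)}$ on that side of $k$, and $m_\pm=0$ if the block is empty. The variables $x_k,m_-,m_+$ are independent. For a non-empty block, $1/m_\pm$ is the sum of $x_{k\pm1}$ and a variable independent of it. Thus $\PP(|m_\pm|\leqslant1)\geqslant c_0$, and \eqref{schur} has probability at least $c_0^3r$. By Lemma \ref{wegner}(2),
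\[
\PP(A_w)\geqslant\EE Z-\EE[Z(Z-1)]\geqslant c_0^3\ell r-C(\ell r)^2\geqslant c\ell r.\qedhere
\]
\end{proof}

Now consider two words $w,w'\in\mathcal W$ of lengths $\ell\geqslant\ell'$. Call a site of $w'$ \emph{frozen} if its letter also occurs in $w$, and \emph{free} otherwise. Let $s$ be the number of frozen sites. If $s=0$, then $A_w$ and $A_{w'}$ are independent. The next lemma treats the case of many free sites.

\begin{lemma}\label{few}
If $1\leqslant s\leqslant3\ell'/5$, then
\[
\PP(A_w\cap A_{w'})\leqslant C^s\ell'r_{\ell'}\PP(A_w)+K^{-5n}.
\]
\end{lemma}

\begin{proof}
We condition on the letters of $w$. We claim that, unless they belong to an event of probability at most $K^{-5n}$, every eigenvector $\psi$ of $H_{w'}$ with eigenvalue in $(0,r_{\ell'}]$ satisfies
\begin{equation}\label{observe}
\|\psi\|^2\leqslant C^s\sum_{j\text{ free}}|\psi_j|^2,
\end{equation}
whatever the values at the free sites are. Given the claim, the number of such eigenvalues is at most $C^s\sum_{j\text{ free}}\sigma_j((0,r_{\ell'}])$, where $\sigma_j$ refers to $H_{w'}$. Lemma \ref{wegner}(1) then gives the result.

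\textbf{Case 1:} two adjacent sites are free. At most $2s$ pairs of adjacent sites contain a frozen site. So every site is within distance $2s$ of a pair of adjacent free sites. We bound $\psi$ at each site by transferring from a nearest such pair. Each pair is used at most $4s+2$ times, and \eqref{observe} follows.

\textbf{Case 2:} no two adjacent sites are free. Then $s\geqslant(\ell'-1)/2\geqslant n/2$. Let $t=\ell'-s\geqslant2\ell'/5$ be the number of free sites. The $t-1$ distances between consecutive free sites are at least $2$, and their sum is at most $\ell'-1$. So at least $3t-\ell'-2\geqslant n/6$ of them equal $2$. In other words, at least $n/6$ frozen sites have two free neighbours.

Put $\eta=K^{-31}$. The probability that all these frozen sites carry values of modulus less than $\eta$ is at most $(2\|f\|_\infty\eta)^{n/6}\leqslant K^{-5n}$. Otherwise one of them, say $j$, carries a value of modulus at least $\eta$. Since $r_{\ell'}\leqslant\eta/2$, the eigenvalue equation at $j$ gives $|\psi_j|\leqslant2\eta^{-1}(|\psi_{j-1}|+|\psi_{j+1}|)$. Transferring from the pair $j,j+1$, we get
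\[
\|\psi\|^2\leqslant C^n\eta^{-2}(|\psi_{j-1}|^2+|\psi_{j+1}|^2).
\]
This implies \eqref{observe}, because $\eta^{-2}$ is a fixed power of $n$ and $s\geqslant n/2$.
\end{proof}

If there are few free sites, for instance if $w'$ is a permutation of $w$, spectral averaging does not apply. We use elimination instead.

\begin{lemma}\label{many}
If $w'$ is neither $w$ nor the reversal of $w$, then
\[
\PP(A_w\cap A_{w'})\leqslant C^nr_\ell\,r_{\ell'}^{4/9}.
\]
\end{lemma}

\begin{proof}
The determinants $P=\det H_w$ and $Q=\det H_{w'}$ are integer polynomials in the letters, of degree at most one in each. Let $x$ be the first letter of $w$, and write $P=P_1x+P_0$ and $Q=Q_1x+Q_0$. The first row of the transfer matrix of $w$ at energy $0$ is $(P,-P_1)$. As this matrix has determinant one,
\begin{equation}\label{bezout}
SP+TP_1=1
\end{equation}
for some integer polynomials $S,T$. All these polynomials are bounded by $C^n$ on the support of the letters. Put
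\[
R=P_1Q-Q_1P=P_1Q_0-Q_1P_0.
\]
This is an integer polynomial in at most $4n$ letters. It has degree at most two in each of them, and it does not involve $x$.

We claim that $R\neq0$. Otherwise \eqref{bezout} gives $Q=P(SQ+TQ_1)$. The leading term of $P$ is the product of the $\ell$ letters of $w$, and similarly for $Q$. Since $\ell'\leqslant\ell$, it follows that $Q=P$. Thus $w$ and $w'$ have the same letters. The monomials of degree $\ell-2$ in $P$ are exactly those which omit two adjacent letters of $w$. So $w$ and $w'$ also have the same pairs of adjacent letters, and $w'$ is $w$ or its reversal. This proves the claim.

Next we show that
\begin{equation}\label{negmom}
\EE|R|^{-4/9}\leqslant C^n.
\end{equation}
As a polynomial in one letter $y$, we have $R=R_*\prod_{j\leqslant d}(y-z_j)$ almost surely. Here $d\leqslant2$, the leading coefficient $R_*$ is a non-zero integer polynomial of degree at most two in each remaining letter, and $z_j\in\C$ depend only on the remaining letters. Since $2\cdot\frac49<1$, the integral $\int\prod_j|y-z_j|^{-4/9}f(y)\,\dd y$ is bounded uniformly in the $z_j$. Hence $\EE|R|^{-4/9}\leqslant C\,\EE|R_*|^{-4/9}$. After at most $4n$ steps we reach a non-zero integer, which proves \eqref{negmom}.

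On $A_w\cap A_{w'}$ we have $|P|\leqslant C^nr_\ell$ and $|Q|\leqslant C^nr_{\ell'}$, and therefore $|R|\leqslant C^nr_{\ell'}$. As $r_\ell$ decays faster than any exponential in $n$, \eqref{bezout} also gives $|P_1|\geqslant C^{-n}$. The conditions on $R$ and $P_1$ do not involve $x$. When they hold, the condition on $P$ confines $x$ to an interval of length $C^nr_\ell$. Integrating first in $x$, we obtain
\[
\PP(A_w\cap A_{w'})\leqslant C^nr_\ell\,\PP(|R|\leqslant C^nr_{\ell'}),
\]
and \eqref{negmom} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cover}]
Let $X=\sum_{w\in\mathcal W}\mathbf 1_{A_w}$ and $\Theta=\EE X$. There are $(1+o(1))K^\ell$ words of length $\ell\leqslant2n$. So Lemma \ref{first} gives
\[
\Theta\asymp\sum_{n<\ell\leqslant2n}K^\ell\ell r_\ell\asymp n^{2-\gamma}\to\infty.
\]
The variance of $X$ is at most twice the sum of $\PP(A_w\cap A_{w'})$ over the pairs with $\ell'\leqslant\ell$ and $s\geqslant1$. For given $w,\ell',s$, the number of words $w'$ is at most
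\begin{equation}\label{count}
\binom{\ell'}{s}(2n)^sK^{\ell'-s}.
\end{equation}
We split the pairs into three classes.

The pairs in which $w'$ is $w$ or its reversal contribute $2\Theta$.

By Lemma \ref{few} and \eqref{count}, the pairs with $s\leqslant3\ell'/5$ contribute at most
\[
\Theta\sum_{n<\ell'\leqslant2n}K^{\ell'}\ell'r_{\ell'}\sum_{s\geqslant1}\Big(\frac{Cn^2}{K}\Big)^s+(2K^{2n})^2K^{-5n}=o(\Theta^2).
\]

Finally, for given $w$ and $\ell'$ there are at most $(4n)^{\ell'}K^{2\ell'/5}$ words $w'$ with $s>3\ell'/5$. We have $K^{2/5-4/9}=n^{-2}$ and $\sum_{w\in\mathcal W}r_{|w|}\leqslant n$. So by Lemma \ref{many} the remaining pairs contribute at most
\[
C^nn\sum_{n<\ell'\leqslant2n}(4/n)^{\ell'}=o(1).
\]
Hence $\mathrm{Var}X=o(\Theta^2)$, and $\PP(X=0)\to0$ by Chebyshev's inequality.
\end{proof}

\subsection{Proof of Proposition \ref{dini}}

We first show that a word enclosed by barriers produces a near-atom of $\nu$; compare \cite{ST,DG}.

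\begin{lemma}\label{barrier}
Let $\mu$ be finitely supported. Let $B>0$ and $x_1,\dots,x_\ell\neq B$ be atoms of $\mu$. Suppose that $E'$ is an eigenvalue of the Schr\"odinger matrix with diagonal $x_1,\dots,x_\ell$, and that $|E'|\leqslant B/2$. Then
\[
\nu([E'-8/B,E'+8/B])\geqslant\mu(\{B\})^2\prod_{j=1}^\ell\mu(\{x_j\}).
\]
\end{lemma}

\begin{proof}
Let $H_M=H|_{[1,M]}$, and let $d$ be the number of occurrences of $(B,x_1,\dots,x_\ell,B)$ in $V|_{[1,M]}$. The interiors of different occurrences are disjoint. Place a copy of the eigenvector on each interior. If $\phi$ is in the $d$-dimensional span of these copies, then $\chi=-(H_M-E')\phi$ is supported on the sites where $V=B$, and $\|\chi\|\leqslant2\|\phi\|$. Put $\widetilde\phi=\phi+\chi/(B-E')$. Then $\|\widetilde\phi\|\geqslant\|\phi\|$ and
\[
\|(H_M-E')\widetilde\phi\|=\frac{\|(H_M-B)\chi\|}{B-E'}\leqslant\frac{2\|\chi\|}{B-E'}\leqslant\frac8B\|\widetilde\phi\|.
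\]
So $H_M$ has at least $d$ eigenvalues within distance $8/B$ of $E'$. Divide by $M$, and apply the ergodic theorem and Proposition \ref{facts}(1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{dini}]
For an integer $m\geqslant1$, let $D_m(\mu)$ be the set of $E\in[-m,m]$ for which there is $E'\in(E,E+1/m)$ with
\[
L_\mu(E')<L_\mu(E)-m(E'-E).
\]
Let $\mathcal O_m$ be the set of $\mu\in\mathcal P_a$ which are not Dirac masses and satisfy $|D_m(\mu)|>2m-2^{-m}$. By the Borel-Cantelli lemma, every $\mu\in\bigcap_m\mathcal O_m$ satisfies \eqref{minusinf}. For each open interval $I$ with rational end points, the set $\{\mu:\mu(I)>0\}$ is open and dense. So $\supp\nu=\R$ for a dense $G_\delta$ set of $\mu$, and it remains to prove that $\mathcal O_m$ is open and dense.

If $\mu_j\to\mu\in\mathcal O_m$, then $D_m(\mu)\subseteq\liminf_jD_m(\mu_j)$ by Proposition \ref{facts}(2). Fatou's lemma gives $\mu_j\in\mathcal O_m$ for large $j$. Thus $\mathcal O_m$ is open.

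To prove density, it suffices to approximate a distribution whose density $f$ is bounded, compactly supported, and bounded away from zero on $[-m-4,m+4]$. Since $1\leqslant a<3/2$, we can choose $b$ and $\gamma$ with
\[
a<b<\tfrac32,\qquad 2b-1<\gamma<2.
\]
We use the notation \eqref{param}. Call $E$ \emph{covered} if $H_w$ has an eigenvalue in $(E,E+r_{|w|}]$ for some $w\in\mathcal W$. By Lemma \ref{cover} and dominated convergence, the expected measure of the set of uncovered $E\in[-m,m]$ tends to zero. Together with the law of large numbers, this allows us to fix distinct numbers $\xi_1,\dots,\xi_K\in\supp f$ for each $n$, such that the uncovered set has measure $o(1)$ and $K^{-1}\sum_i\delta_{\xi_i}\to f\,\dd v$ weakly. Define
\[
\mu_n=\frac{1-q}{K}\sum_{i=1}^K\delta_{\xi_i}+q\,\delta_B,\qquad q=n^{-b},\quad B=K^{3n}.
\]
Since $q\log^aB=O(n^{a-b}\log^an)\to0$, we have $\mu_n\to f\,\dd v$ in $\mathcal P_a$.

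Let $\nu,L,W^*$ now refer to $\mu_n$. By \eqref{weak}, every $E\in[-m,m]$ outside a set of measure $o(1)$ is covered and satisfies $W^*(E)\leqslant\log n$. Take such an $E$, together with a word of length $\ell\in(n,2n]$ and its eigenvalue $E'\in(E,E+r_\ell]$. Since $b>1$, we have $(1-q)^{2n}\geqslant1/2$ for large $n$. Lemma \ref{barrier} gives
\[
\nu([E'-8/B,E'+8/B])\geqslant\tfrac12q^2K^{-\ell}=\tfrac12n^{\gamma-2b}r_\ell.
\]
Moreover $\log(r_\ell B/8)\geqslant n$. By Lemma \ref{dip}, for large $n$,
\[
L(E')-L(E)\leqslant r_\ell\big(2\log n-\tfrac12n^{1+\gamma-2b}\big)<-mr_\ell\leqslant-m(E'-E).
\]
Hence $E\in D_m(\mu_n)$. This shows that $\mu_n\in\mathcal O_m$ for large $n$.
\end{proof}

\subsection{Proof of Proposition \ref{runmax}}

\begin{proof}
Since $\supp\nu=\R$, the function $k(E)=\pi(1-N(E))$ is a homeomorphism of $\R$ onto $(0,\pi)$. By \eqref{boundary}, $W$ is injective on $\R$, and the curve $\Gamma=W(\R)$ divides the strip $S=\{0<\mathrm{Im}\,\zeta<\pi\}$ into the two domains
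\[
S_\pm=\{t+\ii k(E):E\in\R,\ \pm(t-L(E))>0\}.
\]
We first check that $W(\HH)=S_+$. The set $W(\HH)$ is open and contained in $S$. If $\mathrm{Im}\,z\to\infty$, then $\mathrm{Re}\,W(z)\to\infty$. If $\mathrm{Im}\,z$ stays bounded and $\mathrm{Re}\,z\to\pm\infty$, then $\mathrm{Im}\,W(z)$ tends to $0$ or $\pi$. So the boundary of $W(\HH)$ in $S$ lies in $\Gamma$, and each of $S_\pm$ is either contained in $W(\HH)$ or disjoint from it. Since $\mathrm{Re}\,W=L\geqslant0$, the open set $W(\HH)$ misses $S_-$, and hence also $\Gamma$. Thus $W(\HH)=S_+$.

Fix $E_1>E_0$, and consider
\[
\Omega=\{t+\ii k(E):E_0<E<E_1,\ M(E)<t<M(E_1)+1\}\subseteq S_+.
\]
As $M$ is continuous and monotone, $\Omega$ is a Jordan domain with rectifiable boundary. Let $Z$ be a compact null subset of $\{E\in(E_0,E_1):L(E)=M(E)\}$. Then $W(Z)$ is a compact subset of $\partial\Omega\cap\Gamma$. Let $u$ be its harmonic measure in $\Omega$, extended by zero outside $\Omega$. The function $u$ is continuous and subharmonic on $\C\backslash W(Z)$. Therefore $u\circ W$ is a bounded non-negative subharmonic function on $\HH$, which tends to zero at every point of $\R\backslash Z$. Since $|Z|=0$, it vanishes identically. As $\Omega\subseteq W(\HH)$, so does $u$.

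On a rectifiable Jordan curve, harmonic measure and arc length have the same null sets \cite[Chapter 3]{Dur}. So $W(Z)$ has zero length, and its projection $M(Z)=\mathrm{Re}\,W(Z)$ is a null set. The Stieltjes measure $\dd M$ has no atoms, is carried by $\{L=M\}$, and gives $Z$ the mass $|M(Z)|=0$. By inner regularity, $\dd M$ is absolutely continuous on $[E_0,E_1]$.
\end{proof}

\section{Non-singular and atomic distributions}

\subsection{Finiteness for non-singular distributions}

\begin{proof}[Proof of Theorem \ref{ac}]
Write $\mu=\theta f\,\dd v+(1-\theta)\mu'$, where $\theta>0$ and $f$ is a bounded, compactly supported probability density. We generate $V$ by marking each site independently with probability $\theta$, and then sampling from $f$ at marked sites and from $\mu'$ at the others. Let $k\geqslant1$ be the first site such that $k$ and $k+1$ are both marked. Let $\mathcal F$ be generated by the marks and by the values $V(j)$ with $j\neq k,k+1$.

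The recursion $\delta_{j-1}=(V(j)-H)\delta_j-\delta_{j+1}$ gives $\delta_0=P(H)\delta_k+Q(H)\delta_{k+1}$, where the polynomials $P,Q$ satisfy
\[
|P(x)|,\ |Q(x)|\leqslant\prod_{j=1}^k(1+|x|+|V(j)|).
\]
Hence $\dd\sigma_0\leqslant2|P|^2\dd\sigma_k+2|Q|^2\dd\sigma_{k+1}$. Given $\mathcal F$, the values $V(k),V(k+1)$ are independent with density $f$, and in particular bounded. By Lemma \ref{wegner}(1), the probability measure $\EE[\sigma_0|\mathcal F]$ has a density $\rho_{\mathcal F}$ with
\[
\log(1+\rho_{\mathcal F}(x))\leqslant Y\log(2+|x|),\qquad Y=C\Big(1+\sum_{1\leqslant j<k}\log(2+|V(j)|)\Big).
\]
Since $k+1$ is a stopping time with finite mean, Wald's identity gives $\EE Y<\infty$. The density of $\nu$ is $\rho=\EE\rho_{\mathcal F}$. By Jensen's inequality, for every bounded interval $I$,
\begin{equation}\label{LlogL}
\int_I\rho\log(1+\rho)\,\dd x\leqslant\EE[Y\sigma_0(I)]\,\sup_{x\in I}\log(2+|x|)<\infty.
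\end{equation}
By Zygmund's theorem \cite[Chapter 4]{Dur}, the Hilbert transform of a compactly supported function in $L\log L$ is locally integrable. So \eqref{thouless} and \eqref{LlogL} show that the Lyapunov exponent is locally absolutely continuous.

Next we check that $L(E)\to\infty$ as $|E|\to\infty$. Let $I=[E-1,E+1]$. We use the inequality $st\leqslant s\log(1+s)+\ee^t$ with $s=\rho(x)$ and $t=-\frac12\log|x-E|$. Together with \eqref{LlogL}, it gives
\[
\int_I\log\frac1{|x-E|}\,\dd\nu(x)\leqslant2\,\EE[Y\sigma_0(I)]\log(3+|E|)+8=o(\log|E|),
\]
by dominated convergence. The rest of the integral \eqref{thouless} is at least $\frac12\log|E|$ for large $|E|$.

Thus $\{L\leqslant G\}$ lies in a compact interval, on which $L$ has finite variation. Since $\nn(g)\leqslant\#\{E:L(E)=g\}$, the identity in Lemma \ref{levels}(2) finishes the proof.
\end{proof}

\subsection{Contours above the entropy}

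The following lemma is a version of the argument of Carmona, Klein and Martinelli \cite{CKM}. We include the proof since we need the threshold $h$.

\begin{lemma}\label{singular}
Under the assumptions of Theorem \ref{entropy}, $\nu$ is singular on $\{L>h\}$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and put $\kappa=h+2\varepsilon$. Call a configuration on $[-n,n]$ typical if its probability is at least $\ee^{-2(h+\varepsilon)n}$. There are at most $\ee^{2(h+\varepsilon)n}$ typical configurations. By the law of large numbers, almost surely $V|_{[-n,n]}$ is typical for all large $n$. Consider the eigenvalues of the restrictions of $H$ to the four intervals $(-n_-,n_+)\cap\Z$ with $n_\pm\in\{n,n+1\}$, over all typical configurations. Let $Z_n$ be the closed $2\ee^{-2\kappa n}$-neighbourhood of this finite set. Then $|Z_n|\leqslant Cn\ee^{-2\varepsilon n}$, so $Z=\liminf_nZ_n$ is a non-random null set.

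Let $\psi$ be an eigenfunction of $H$ with $\psi_0=1$, whose eigenvalue satisfies $L(E)>\kappa$. By Proposition \ref{facts}(3), $|\psi_k|\leqslant\frac12\ee^{-\kappa|k|}$ for large $|k|$. Let $s$ solve the same equation with $s_0=0$ and $s_1=1$. Since $\psi_ks_{k+1}-\psi_{k+1}s_k=1$, for large $n$ there are $n_\pm\in\{n,n+1\}$ with $|s_{\pm n_\pm}|\geqslant\ee^{\kappa n}$. Put
\[
c_\pm=\frac{\psi_{\pm n_\pm}}{s_{\pm n_\pm}},\qquad \phi_k=\psi_k-c_\pm s_k\quad\text{for }\pm k\geqslant0.
\]
Then $|c_\pm|\leqslant\ee^{-2\kappa n}$, $\phi_{\pm n_\pm}=0$, $\phi_0=1$, and $(H-E)\phi=(c_+-c_-)\delta_0$. Hence $E\in Z_n$ for all large $n$. The measure $\sigma_0$ is carried by the eigenvalues whose eigenfunctions do not vanish at $0$. So almost surely $\sigma_0(\{L>\kappa\}\backslash Z)=0$. Take expectations, and let $\varepsilon\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entropy}]
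The set $\Sigma(0)=\supp\mu+[-2,2]$ is a finite union of non-degenerate compact intervals. By Lemma \ref{singular}, on each subinterval of $\Sigma(0)\cap\{L>h\}$ the measure $\nu$ is non-zero and singular. By Lemma \ref{BV}, $L$ has infinite variation there. In particular it is neither constant nor monotone there, and $\mathcal G$ has the stated form.

If an open interval $J$ meets $\mathcal G$, then there is a non-degenerate compact interval $I\subseteq\Sigma(0)$ with $L(I)\subseteq J\cap\mathcal G$. Lemma \ref{levels}(2) gives part (2). Lemma \ref{levels}(1) shows that each open set $U_m$ is dense in $\mathcal G$, which gives part (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{bernoulli}]
Here $h=\log2$, and $\nu$ is symmetric with support $I\cup(-I)$, where $I=[\lambda-2,\lambda+2]$. The logarithmic potential of the arcsine distribution on $I$ vanishes on $I$, and it is at least $\mathrm{arccosh}(\lambda-1)$ on $-I$. Integrating \eqref{thouless} against this distribution, we get
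\[
\max_IL\geqslant\tfrac12\mathrm{arccosh}(\lambda-1).
\]
This exceeds $\log2$ when $\lambda>25/8$, so $\mathcal G\neq\emptyset$.

The function $L$ is even, concave on the gap, and increasing to the right of $I$. Thus $L(\Sigma(0))=L(I)=[\gl,\gu]$. Martinelli and Micheli \cite{MM} proved that $L(E)\to\infty$ as $\lambda\to\infty$, uniformly in $E\in\R$. Hence $\mathcal G=[\gl,\gu]$ for large $\lambda$.
\end{proof}

\section{Quasi-periodic potentials}

We prove Theorem \ref{qp} by successive periodic approximations, in the spirit of Anosov and Katok \cite{AK}.

For $\alpha\in\R$ and $v\in C^0(\T,\R)$, let $H_x$ be the Schr\"odinger operator with potential $v(x+n\alpha)$. Let $\nu_{\alpha,v}$ be the average over $x\in\T$ of its spectral measure at $\delta_0$, and let $L_{\alpha,v}$ be the logarithmic potential of $\nu_{\alpha,v}$. The support $S_{\alpha,v}$ of $\nu_{\alpha,v}$ is the union of the spectra of the operators $H_x$. For irrational $\alpha$ these objects are $\nu$, $L$ and $\Sigma(0)$. We use three standard facts, see \cite{AS83,CL}.
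\begin{enumerate}
\item[(a)] The measure $\nu_{\alpha,v}$ depends weakly continuously on $(\alpha,v)$, since its moments are continuous.
\item[(b)] The set $S_{\alpha,v}$ depends continuously on $(\alpha,v)$ in the Hausdorff metric. Indeed, each of its points has, for some $x$, an approximate eigenvector supported in $[1,R]$, with an error which tends to zero uniformly as $R\to\infty$.
\item[(c)] For rational $\alpha$, the function $L_{\alpha,v}$ is the average of the Lyapunov exponents of the periodic operators $H_x$. These are jointly continuous in $(x,E)$, are non-negative, and vanish on the spectrum of $H_x$.
\end{enumerate}

\begin{lemma}\label{step}
Let $\alpha\in\Q$, and suppose that $J=S_{\alpha,v}$ is an interval. Write $L=L_{\alpha,v}$, and let $\mathcal K$ be a compact subset of $(\min_JL,\max_JL)$. For any $m\geqslant1$ and $\varepsilon>0$ there exist $\alpha'\in\Q$, with arbitrarily large denominator, and $v'\in C^0(\T,\R)$ such that
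\[
|\alpha'-\alpha|+\|v'-v\|_{C^0}+\sup_\C|L_{\alpha',v'}-L|<\varepsilon,
\]
the set $S_{\alpha',v'}$ is an interval, and $\mathcal K\subseteq U_m(L_{\alpha',v'})$.
\end{lemma}

\begin{proof}
Fix a compact interval $I$ containing $J$ in its interior, and $\theta\in(0,1)$ with $\theta\log|I|<\varepsilon/2$. Let $(\phi,s):[0,1]\to[0,1]\times[-1,1]$ be the continuous path which rests at $(0,-1)$ for time $\theta$ and then follows a Hilbert curve to $(1,-1)$. It maps Lebesgue measure to $\theta\delta_{(0,-1)}$ plus $1-\theta$ times the uniform distribution on the rectangle.

Take reduced fractions $\alpha_j=p_j/q_j\to\alpha$ with $q_j\to\infty$, and numbers $\tau_j\downarrow0$ to be chosen. Define
\[
v_j\Big(\frac{k+u}{q_j}\Big)=v\Big(\frac{k+\phi(u)}{q_j}\Big)+\tau_js(u),\qquad k\in\Z,\ 0\leqslant u\leqslant1.
\]
Then $v_j\in C^0(\T,\R)$ and $v_j\to v$ uniformly. Each potential generated by $(\alpha_j,v_j)$ is the sum of a potential generated by $(\alpha_j,v)$ and the constant $\tau_js(u)$. Consequently $S_{\alpha_j,v_j}=S_{\alpha_j,v}+[-\tau_j,\tau_j]$ and
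\begin{equation}\label{mix}
L_{\alpha_j,v_j}(E)=\frac{1-\theta}{2\tau_j}\int_{-\tau_j}^{\tau_j}L_{\alpha_j,v}(E-t)\,\dd t+\theta\Lambda_j(E),
\end{equation}
where $\Lambda_j$ is the Lyapunov exponent of the single periodic potential $v(n\alpha_j)-\tau_j$.

The average of the logarithmic kernel over an interval of fixed length is continuous. So by (a) and the continuity of $L$, if $\tau_j\to0$ slowly enough, the first term in \eqref{mix} tends to $(1-\theta)L$ uniformly on $I$. By (b) we may also assume that $\tau_j$ exceeds the Hausdorff distance between $S_{\alpha_j,v}$ and $J$. Then $S_{\alpha_j,v_j}$ is an interval.

The density of states of $v(n\alpha_j)-\tau_j$ tends weakly to $\nu_{\alpha,v}$, because its moments are Riemann sums for those of $\nu_{\alpha,v}$, up to errors tending to zero. It follows that $\Lambda_j\to L$ in $L^1(I)$. It also follows, by (c), that any given subinterval of $J$ contains a zero of $\Lambda_j$ for all large $j$. Both $\Lambda_j$ and $L$ take values in $[0,\log|I|]$ on $I$. So \eqref{mix} gives
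\[
\sup_I|L_{\alpha_j,v_j}-L|\leqslant\theta\log|I|+o(1).
\]
The difference is harmonic off $I$ and vanishes at infinity, so the same bound holds on $\C$.

Let $g\in\mathcal K$. Near a point of $J$ where $L$ is slightly larger than $g$, we find an interval $I'\subseteq J$ and $\kappa>0$ such that
\[
(1-\theta)L<g-2\kappa\quad\text{and}\quad L>g+2\kappa\quad\text{on }I'.
\]
Take $2m$ disjoint subintervals of $I'$. For large $j$ each of them contains a zero of $\Lambda_j$, at which $L_{\alpha_j,v_j}<g-\kappa$. By the convergence in $L^1$, each also contains a point at which $L_{\alpha_j,v_j}>g+\kappa$. Hence $(g-\kappa,g+\kappa)\subseteq U_m(L_{\alpha_j,v_j})$ for large $j$. By the compactness of $\mathcal K$, we can take $(\alpha',v')=(\alpha_j,v_j)$ with $j$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qp}]
Start with $\alpha_1=0$ and $v_1(x)=\lambda\cos2\pi x$. Then $S_{\alpha_1,v_1}=[-2-\lambda,2+\lambda]$, and $L_{\alpha_1,v_1}(E)$ is the average over $x$ of the free Lyapunov exponent at $E-v_1(x)$. For $\lambda>2$ this function is positive everywhere. For $\lambda=2$ it vanishes at $0$ and is positive at $3$. So we can fix $\lambda$ slightly larger than $2$ such that it is positive and non-constant on $S_{\alpha_1,v_1}$.

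Given $(\alpha_m,v_m)$, write $L_m=L_{\alpha_m,v_m}$ and $J_m=S_{\alpha_m,v_m}$. Let $(\alpha_{m+1},v_{m+1})$ be given by Lemma \ref{step}, applied with $\varepsilon=\varepsilon_m$ and with the possibly empty set
\[
\mathcal K_m=\Big[\min_{J_m}L_m+\frac1m,\ \max_{J_m}L_m-\frac1m\Big].
\]
By compactness, the inclusion $\mathcal K_m\subseteq U_m(L_{m+1})$ persists under sufficiently small uniform perturbations of $L_{m+1}$. We choose $\alpha_{m+1}$ different from the $m$-th rational number in a fixed enumeration.

If $\varepsilon_m\to0$ fast enough, then $\alpha_m$ converges to an irrational $\alpha$, the functions $v_m$ converge uniformly to some $v\in C^0(\T,\R)$, and $L_m$ converges uniformly on $\C$ to a continuous function $L$. Moreover, $L$ is positive, it is non-constant on $S_{\alpha,v}=\lim J_m$, and $\mathcal K_m\subseteq U_m(L)$ for every $m$.

By (a), $L=L_{\alpha,v}$ off the real axis. Letting $\eta\downarrow0$ in $L_{\alpha,v}(E+\ii\eta)$, we see that they also agree on $\R$. Thus $L$ is the Lyapunov exponent, and $\Sigma(0)=\lim J_m$ is an interval. Outside this interval $L$ increases with the distance from it, so $\gl=\min_{\Sigma(0)}L$. Hence $0<\gl<\gu$, and every $g\in(\gl,\gu)$ belongs to $\mathcal K_m$ for all large $m$. Therefore $\nn(g)=\infty$.
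\end{proof}

\end{document}
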